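\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{question}[lemma]{Question}
\newtheorem*{convention}{Notational Convention}
\newtheorem*{context}{Context for Section~\ref{S:dilation}}
\newtheorem*{standing}{Standing Assumption for Section~\ref{S:homog}}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title[Homogeneous Self-Dual Cones]{Homogeneous Self-Dual Cones without
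Jordan Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Koecher--Vinberg theorem, a finite dimensional order unit space
whose cone is homogeneous and self-dual is a Jordan algebra, ordered by
its squares. We show that this fails for infinite dimensional order unit
spaces. There is a separable complete order unit space whose cone is
self-dual for an inner product, whose order automorphisms act transitively
on the interior of the cone, and which is not order isomorphic to a
JB-algebra. In fact, every finite dimensional proper cone is a retract of
a separable homogeneous self-dual cone. We also construct a closed
self-dual cone in separable Hilbert space in which every nonzero vector
has a dense orbit, although the only bounded derivations are the scalars.
Neither this form of transitivity nor, in nonseparable spaces, its exact
versions imply facial homogeneity in the sense of Connes. The main tool is
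an isometric dilation of cone-preserving contractions with an estimate in
the order unit norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This paper concerns the extent to which homogeneity and self-duality of a
cone force a Jordan product. An order unit space $V$ is
\textit{homogeneous} if its linear order automorphisms act transitively on
the interior of the cone $V_+$. It is \textit{self-dual} if it carries an
inner product for which
\[ V_+=\{x\in V:\ip{x,y}\geq 0\text{ for all }y\in V_+\}. \]
Koecher~\cite{Koecher} and Vinberg~\cite{Vinberg} proved that a finite
dimensional space with both properties is a formally real Jordan algebra
with $V_+$ as its cone of squares. This theorem underlies analysis on
symmetric cones~\cite{FK}, and it is the decisive step in several axiomatic
derivations of finite dimensional quantum theory (see, for example,
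\cite{BW,Wetering}).

The hypotheses and the conclusion both make sense for any complete order
unit space, with JB-algebras in place of formally real Jordan algebras.
There are many infinite dimensional examples. For instance, the
selfadjoint part of a unital $C^*$-algebra with a faithful tracial state
$\tau$ is homogeneous, and it is self-dual for $\ip{a,b}=\tau(ab)$. The
infinite dimensional Koecher--Vinberg problem, in the form we consider,
asks whether every homogeneous self-dual complete order unit space is a
JB-algebra. We show that the answer is no, even for separable spaces.

The known infinite dimensional results replace or strengthen the
hypotheses. Connes~\cite{Connes} characterized the natural cones of
$\sigma$-finite von Neumann algebras using, in place of transitivity, a
condition now called \textit{facial homogeneity}. It attaches a
one-parameter group of automorphisms to each face. Bellissard and
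Iochum~\cite{BI} and Iochum~\cite{Iochum} developed the corresponding
theory for Jordan algebras. Bellissard, Iochum and Lima~\cite{BIL} showed
that, for finite dimensional self-dual cones, facial homogeneity and
homogeneity are equivalent. This leaves a second form of the problem:
does transitivity of a self-dual cone in Hilbert space imply facial
homogeneity? We answer this negatively too.

Chu~\cite{Chu} retains the original hypotheses, but requires $V$ to be
complete in the inner product norm. The algebras which arise there are the
reflexive JB-algebras (see~\cite{LRW}), so the infinite dimensional
$C^*$-algebras above are excluded. More recently, Roelands and
Tiersma~\cite{RT}, extending work of Lemmens, Roelands and
Wortel~\cite{LRW}, characterized all unital JB-algebras by the existence
of a gauge-reversing bijection of the open cone. As far as we know,
neither form of the problem has been settled before.

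Here is an outline of the paper. In Section~\ref{S:selfdual} we collect
some facts about self-dual cones. The one we rely on most is an
observation of Barker and Foran~\cite{BF}: any set of vectors with
nonnegative inner products lies in a self-dual cone. Thus, to impose order
relations in an enlargement of a given space, one has only to check the
signs of some inner products.

Section~\ref{S:dilation} contains the main technical result,
Theorem~\ref{dilation}. It dilates a cone-preserving contraction to a
cone-preserving isometry, and it bounds the difference between the two in
the order unit norm. Proposition~\ref{move} applies this to a rank-one
perturbation of a multiple of the identity. The result is an isometry
which carries one normalized order unit to another, and which is close to
the identity when the two are close. The estimate does not depend on the
dimension.

In Section~\ref{S:homog} we iterate these enlargements. The scheme of
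adjoining isometries to a space is familiar from Lusky's embedding of
separable Banach spaces into almost transitive ones~\cite{Lusky}, and the
correction of an almost isometry inside a larger space is the method of
Kubi\'s and Solecki~\cite{KS} for the Gurari\u{\i} space. Adjoining
countably many isometries ordinarily gives only a dense orbit. Here the
estimate in Proposition~\ref{move} makes certain infinite products of
automorphisms converge, and Theorem~\ref{homogeneous} obtains exact
transitivity in a separable space.

Finally, in Section~\ref{S:Jordan} we start the construction from the cone
over a regular pentagon, and show that this cone obstructs a Jordan
structure in every enlargement. This gives our main results,
Theorem~\ref{main} for order unit spaces and Theorem~\ref{mainHilbert} for
cones in Hilbert space.

\section{Self-Dual Spaces and Their Extensions}\label{S:selfdual}

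Although our first goal is an order unit space, it is convenient to work
in Hilbert spaces, where orthogonal projections are available. This
section sets up the language. Its results are elementary and essentially
known.

\begin{convention}
All spaces are real. We write $|\cdot|$ for the inner product norm and
$P_A$ for the orthogonal projection onto a closed subspace $A$. A linear
map is called \textit{positive} if it carries the given cone into the given
cone. The word never refers to the spectrum of an operator.
\end{convention}

\begin{defn}
A \textit{self-dual space} is a Hilbert space $H$, ordered by a cone $H_+$
which satisfies
\[ H_+=\{x\in H:\ip{x,y}\geq 0\text{ for all }y\in H_+\}. \]
For nonzero $x\in H_+$, put
\[ \norm{z}_x:=\inf\{\lambda>0:-\lambda x\leq z\leq\lambda x\},\qquad
   H_x:=\{z\in H:\norm{z}_x<\infty\}. \]
An \textit{orthogonal automorphism} of $H$ is an orthogonal operator $g$
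with $gH_+=H_+$.
\end{defn}

The cone $H_+$ is closed and contains no line, and the adjoint of a bounded
positive operator is positive. If $T$ is positive and $Tx\leq cy$, where
$c\geq0$, then
\begin{equation}\label{posbound}
\norm{Tz}_y\leq c\norm{z}_x\qquad (z\in H_x).
\end{equation}

\begin{lemma}\label{norms}
For $z,z'\in H_x$, we have $|\ip{z,z'}|\leq |x|^2\norm{z}_x\norm{z'}_x$.
With the order inherited from $H$, $H_x$ is a complete order unit space
with order unit $x$.
\end{lemma}

\begin{proof}
If $z$ and $z'$ lie between $-x$ and $x$, then
\[ 0\leq \ip{x+z,x\pm z'}+\ip{x-z,x\mp z'}=2|x|^2\pm2\ip{z,z'}, \]
which gives the inequality. Hence a $\norm{\cdot}_x$-Cauchy sequence
converges in $H$. As order intervals are closed, it converges in $H_x$ as
well. The order is Archimedean because $H_+$ is closed.
\end{proof}

Call a subset $S$ of a Hilbert space \textit{acute} if $\ip{s,s'}\geq0$ for
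all $s,s'\in S$. The next lemma is due to Barker and Foran~\cite{BF} in
the Euclidean case.

\begin{lemma}\label{acute}
Every acute subset of a Hilbert space is contained in a self-dual cone.
\end{lemma}

\begin{proof}
By Zorn's Lemma, the set lies in a maximal acute set $C$. If
$\ip{x,y}\geq 0$ for all $y\in C$, then $C\cup\{x\}$ is acute, so $x\in C$.
Thus $C$ equals its dual cone.
\end{proof}

\begin{lemma}\label{sub}
\begin{enumerate}
\item Let $A$ be a closed subspace of a self-dual space $H$, and let
$A_+\subseteq A\cap H_+$ be a cone which is self-dual in $A$. Then
$A_+=A\cap H_+=P_AH_+$.
\item Let $(H_i)$ be a chain of self-dual spaces, each a closed subspace of
the later ones, with increasing cones. In the completion $H$ of
$\bigcup H_i$, the closure of $\bigcup (H_i)_+$ is self-dual.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $x\in H_+$ and $a\in A_+$, then $\ip{P_Ax,a}=\ip{x,a}\geq0$.
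Therefore $P_AH_+\subseteq A_+\subseteq A\cap H_+\subseteq P_AH_+$.

For (2), the closure is acute. If $z$ belongs to its dual cone, then
$P_{H_i}z\in (H_i)_+$ for each $i$, and these vectors converge to $z$.
\end{proof}

We call a subspace as in (1) a \textit{self-dual subspace}, and the space
in (2) the \textit{limit} of the chain.

\begin{defn}
A \textit{pointed space} $(H,u)$ is a self-dual space together with
$u\in H_+$ such that $|u|=1$ and $H_u$ is dense in $H$. A \textit{unit} of
$(H,u)$ is a vector $x$ such that $|x|=1$ and $cu\leq x\leq c^{-1}u$ for
some $c>0$. An \textit{extension} of $(H,u)$ is a pointed space $(H',u)$,
with the same $u$, which contains $H$ as a self-dual subspace with its
given cone.
\end{defn}

For a unit $x$, we have $H_x=H_u$, with equivalent norms. Passing to an
extension leaves the norms $\norm{\cdot}_x$ on $H_u$ unchanged, and units
remain units. The limit of a chain of extensions is again an extension. In
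finite dimensions, a self-dual cone has interior, and $(H,u)$ is pointed
exactly when $u$ is an interior point of $H_+$ with $|u|=1$.

\section{Dilations and Partial Automorphisms}\label{S:dilation}

We now give the three ways of enlarging a pointed space which will be used
later. The first two, Propositions~\ref{extend} and~\ref{move}, come from
a single dilation theorem.

\begin{context}
Throughout this section, $(H,u)$ is a pointed space. Every extension
constructed here is finite dimensional when $H$ is.
\end{context}

The isometry in the next result is the first step of the usual isometric
dilation of a contraction~\cite{SNF}. What matters is the choice of a cone
on the larger space.

\begin{theorem}\label{dilation}
Let $x,y$ be units, and let $T$ be a bounded positive operator on $H$ with
$Tx=y$ and $T^*y=x$. Let $\eta$ be the norm of $I-T^*T$ as an operator on
$(H_x,\norm{\cdot}_x)$. Then there are an extension $H'$ and a positive
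linear isometry $J:H\to H'$ such that $Jz=Tz$ whenever $|Tz|=|z|$, and
\begin{equation}\label{dilest}
\norm{Jz-Tz}_y\leq\max\{\eta,\eta^{1/2}\}\,\norm{z}_x\qquad(z\in H_u).
\end{equation}
In particular, $Jx=y$.
\end{theorem}

\begin{proof}
The operator $T^*T$ is positive and fixes $x$, so by~\eqref{posbound} it is
a contraction on $H_x$. In particular, $\eta\leq2$. By Lemma~\ref{norms},
the sequence $|(T^*T)^nz|$ is bounded for each $z\in H_x$. Hence the dense
subspace $H_x$ lies in the spectral subspace of $T^*T$ for $[0,1]$, and $T$
is a contraction on $H$.

Let $D=(I-T^*T)^{1/2}$ and $\eps=\max\{\eta,\eta^{1/2}\}$. Define
\[ H'=H\oplus\overline{DH},\qquad Jz=Tz\oplus Dz, \]
and identify $H$ with $H\oplus0$. Then $J$ is an isometry, and $Dz=0$
whenever $|Tz|=|z|$. We claim that
\[ S:=H_+\cup J(H_+)\cup\{\eps y\oplus Dz:\norm{z}_x\leq1\} \]
is acute. The first two sets are each acute. If $a,b\in H_+$, and
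$\norm{z}_x,\norm{z'}_x\leq1$, then
\begin{align*}
\ip{a,Jb}&=\ip{a,Tb}\geq0,\\
\ip{\eps y\oplus Dz,a}&=\eps\ip{y,a}\geq0,\\
\ip{\eps y\oplus Dz,Jb}&=\ip{\eps x+D^2z,b}\geq0,\\
\ip{\eps y\oplus Dz,\eps y\oplus Dz'}&=\eps^2+\ip{D^2z,z'}
   \geq\eps^2-\eta\geq0.
\end{align*}
The third line uses $T^*y=x$ and $\norm{D^2z}_x\leq\eta\leq\eps$, and the
fourth uses Lemma~\ref{norms}. This proves the claim.

Use Lemma~\ref{acute} to choose a self-dual cone $H'_+\supseteq S$. Then $J$
is positive, and $H$ is a self-dual subspace of $H'$. When
$\norm{z}_x\leq1$, both of the vectors $\eps y\oplus(\pm Dz)$ are positive,
which gives~\eqref{dilest}. It follows that $H'_u$ contains the dense
subspace $H_u\oplus D(H_u)$. Thus $(H',u)$ is pointed.
\end{proof}

\begin{defn}
A \textit{partial automorphism} of $(H,u)$ is a positive linear isometry
$g:A\to H$, defined on a self-dual subspace $A$, which maps some unit of
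$H$ lying in $A$ to a unit of $H$.
\end{defn}

By Lemma~\ref{sub}, the range of $g$ is a self-dual subspace with cone
$g(A_+)$. So $g^{-1}$ is also a partial automorphism. A partial
automorphism of $H$ remains one in every extension of $H$.

\begin{proposition}\label{extend}
Let $g$ be a partial automorphism of $H$. In some extension of $H$, $g$
extends to a partial automorphism whose domain and range both contain $H$.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be the domain and range of $g$, and choose units $x\in A$
and $y=gx$. The operator $T=gP_A$ is positive, and $T^*=g^{-1}P_B$. Thus
$Tx=y$ and $T^*y=x$. Since $T$ is isometric on $A$, the isometry
$J:H\to H'$ of Theorem~\ref{dilation} extends $g$. It is a partial
automorphism of $H'$ with domain $H$.

The same argument, applied to $J^{-1}$ in $H'$, extends $J^{-1}$ to a
partial automorphism $J'$ of a further extension, with domain $H'$. The
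inverse of $J'$ extends $J$ and has range $H'$, as required.
\end{proof}

For units $x$ and $y$, let $s(x,y)$ be the least $s\geq0$ such that
\[ (1-s)x\leq y\quad\text{and}\quad(1-s)y\leq x. \]
Then $s(x,y)<1$, and $s(x,y)=0$ only if $x=y$. This number is the same in
every extension.

\begin{proposition}\label{move}
Let $x,y$ be units. Some extension of $H$ has a partial automorphism $g$
with domain $H$ such that $gx=y$. If $s(x,y)\leq1/4$, then $g$ may be
chosen so that
\[ \norm{gz-z}_y\leq4\,s(x,y)^{1/2}\norm{z}_x\qquad(z\in H_u). \]
\end{proposition}

\begin{proof}
If $x=y$, take $g=I$. Otherwise, put $s=s(x,y)$ and $\delta=1-s\in(0,1)$.
Define
\[ Rz=\frac{\ip{z,x-\delta y}}{1-\delta\ip{x,y}}\,(y-\delta x),
   \qquad T=\delta I+R. \]
The vectors $x-\delta y$ and $y-\delta x$ are positive, so $R$ and $T$ are
positive. Since $|x|=|y|=1$, we have $Rx=y-\delta x$ and
$R^*y=x-\delta y$. Therefore $Tx=y$ and $T^*y=x$. Let $g$ be the isometry
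given by Theorem~\ref{dilation}.

Now suppose $s\leq1/4$. The operator
\[ T^*T-\delta^2I=\delta(R+R^*)+R^*R \]
is positive and sends $x$ to $(1-\delta^2)x$. Subtracting it from
$(1-\delta^2)I$ and using~\eqref{posbound}, we get
$\eta\leq2(1-\delta^2)\leq4s\leq1$. Hence
\[ \norm{gz-Tz}_y\leq2s^{1/2}\norm{z}_x. \]
Also, $Rx=y-\delta x\leq(1-\delta^2)y\leq2sy$, and $x\leq2y$. So
\[ \norm{Tz-z}_y\leq\norm{Rz}_y+s\norm{z}_y\leq4s\norm{z}_x
   \leq2s^{1/2}\norm{z}_x. \]
Adding the last two estimates completes the proof.
\end{proof}

The third enlargement creates orthogonal pairs of positive vectors. We
need it only to eliminate derivations.

\begin{lemma}\label{pairs}
Given $\eps>0$, there is an extension $H\oplus\bbR e$, with $|e|=1$, in
which the vectors
\[ a:=u+\eps e\quad\text{and}\quad b(z):=z-\eps^{-1}\ip{z,u}e
   \quad(z\in H_+) \]
are positive. Moreover, $\ip{a,b(z)}=0$.
\end{lemma}

\begin{proof}
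The last statement is immediate. For $z,z'\in H_+$, we have
$\ip{a,z}=\ip{u,z}$, $\ip{b(z),z'}=\ip{z,z'}$, and
\[ \ip{b(z),b(z')}=\ip{z,z'}+\eps^{-2}\ip{z,u}\ip{z',u}. \]
Thus $H_+\cup\{a\}\cup b(H_+)$ is acute, and it lies in a self-dual cone.
Positivity of $a$ and $b(u)$ gives $-\eps^{-1}u\leq e\leq\eps u$, so the
enlarged space is pointed.
\end{proof}

\section{Construction of Homogeneous Cones}\label{S:homog}

Our goal in this section is to embed an arbitrary finite dimensional
self-dual cone in a homogeneous one. Recall that a \textit{derivation} of
a self-dual space $H$ is a bounded operator $\Delta$ on $H$ such that
$e^{t\Delta}H_+=H_+$ for all $t\in\bbR$.

\begin{standing}
We fix a finite dimensional pointed space $(E,u)$.
\end{standing}

\begin{theorem}\label{homogeneous}
There are a separable extension $(H,u)$ of $(E,u)$, and a closed subspace
$V$ of $(H_u,\norm{\cdot}_u)$ containing $E$, with the following
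properties. Here $\G$ is the group of orthogonal automorphisms $g$ of $H$
with $gV=V$.
\begin{enumerate}
\item With the cone $V_+=V\cap H_+$, $V$ is a separable complete order unit
space. It is self-dual for the inner product of $H$.
\item $\G$ acts transitively on the order units $v$ of $V$ with $|v|=1$. In
particular, $V$ is homogeneous.
\item Every $\G$-orbit in $\{x\in H_+:|x|=1\}$ is dense in that set.
\item Every derivation of $H$ is a scalar multiple of the identity.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct a chain $E=E_0\subseteq E_1\subseteq\cdots$ of finite
dimensional extensions. As soon as $E_n$ is defined, choose a countable
dense subset $\U_n$ of its set of units, with $u\in\U_0$. Let
$\U=\bigcup\U_n$. By the usual diagonal bookkeeping, we may choose pairs
$(x_n,y_n)$ from $\U_0\cup\dots\cup\U_n$ as we go, so that each element of
$\U\times\U$ is chosen infinitely often.

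Suppose we have $E_n$, together with partial automorphisms
$g_0,\dots,g_{n-1}$ of $E_n$. Make the following extensions in turn.
\begin{enumerate}
\item[(a)] Apply Proposition~\ref{move} to $x_n$ and $y_n$, obtaining a
partial automorphism $g_n$ with domain $E_n$.
\item[(b)] Apply Proposition~\ref{extend} to each of $g_0,\dots,g_n$, so
that all their domains and ranges contain $E_n$. Keep the same names for
the extended maps.
\item[(c)] Apply Lemma~\ref{pairs} with $\eps=1/(n+1)$.
\end{enumerate}
Call the resulting space $E_{n+1}$. Let $W=\bigcup E_n$, let $H$ be the
limit of the chain, and let $V$ be the closure of $W$ in $H_u$.

By Lemma~\ref{norms}, $V$ is a complete order unit space, and it is clearly
separable. The cone $V_+$ contains $W\cap H_+$, which is dense in $H_+$. So
an element of $V$ whose inner products with $V_+$ are nonnegative belongs
to $H_+$. This proves (1).

Each $g_n$ becomes an isometry of $W$ onto $W$ which is positive and has a
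positive inverse. It therefore extends to an orthogonal automorphism of
$H$. This automorphism maps $H_{x_n}$ isometrically onto $H_{y_n}$, so it
carries $V$ onto $V$. Since each pair was chosen infinitely often, we have
the following.
\begin{enumerate}
\item[$(*)$] For $x,y\in\U$ and a finite dimensional subspace
$L\subseteq W$, there is $g\in\G$ with $gW=W$ and $gx=y$ such that, if
$s(x,y)\leq1/4$, then $\norm{gz-z}_y\leq4s(x,y)^{1/2}\norm{z}_x$ for all
$z\in L$.
\end{enumerate}

To prove (2), fix an order unit $v$ of $V$ with $|v|=1$. Any $w\in W$
which is sufficiently close to $v$ in $V$ is an order unit, and then
$w/|w|$ is a unit of some $E_n$. Hence there are $v_k\in\U$, $k\geq1$, with
\[ (1-\eps_k)v\leq v_k\leq(1+\eps_k)v,\qquad \eps_k=4^{-k}/2. \]
Then $s(v_k,v_{k+1})\leq2\eps_k=4^{-k}$. Also, the norms
$\norm{\cdot}_{v_k}$ are equivalent to $\norm{\cdot}_u$, with constants
independent of $k$.

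Choose $G_1\in\G$ with $G_1W=W$ and $G_1u=v_1$. Given $G_k$, apply $(*)$ to
$v_k$, $v_{k+1}$ and $L=E_k+G_kE_k$, obtaining $h_k\in\G$. Put
$G_{k+1}=h_kG_k$. Then $G_ku=v_k$, so $G_k$ is an isometry of
$(V,\norm{\cdot}_u)$ onto $(V,\norm{\cdot}_{v_k})$. For $z\in E_k$,
\begin{align*}
\norm{G_{k+1}z-G_kz}_{v_{k+1}}
  &\leq4\cdot2^{-k}\norm{G_kz}_{v_k}=4\cdot2^{-k}\norm{z}_u,\\
\norm{G_{k+1}^{-1}z-G_k^{-1}z}_u
  &=\norm{z-h_kz}_{v_{k+1}}\leq4\cdot2^{-k}\norm{z}_{v_k}.
\end{align*}
Thus $(G_k)$ and $(G_k^{-1})$ are uniformly bounded sequences of operators
on the Banach space $V$ which converge at each point of $W$. They
therefore converge strongly on $V$, to mutually inverse operators $G$ and
$G^{-1}$. Both limits are positive, and by Lemma~\ref{norms} both preserve
the inner product. As $V$ is dense in $H$ and $V_+$ is dense in $H_+$, $G$
extends to an element of $\G$. Finally, $Gu=\lim v_k=v$. The interior
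points of $V_+$ are exactly the order units, so composing with positive
scalars shows that $V$ is homogeneous.

The vectors $w+\eps u$, with $w\in W\cap H_+$ and $\eps>0$, are order units
of $V$ and are dense in $H_+$. So by (2), $\G u$ is dense in
$\{x\in H_+:|x|=1\}$. If a group of isometries has one dense orbit, then
all its orbits are dense. This proves (3).

It remains to prove (4). Let $\Delta$ be a derivation. If $a,b\in H_+$
are orthogonal, then the nonnegative function
$t\mapsto\ip{e^{t\Delta}a,b}$ vanishes at $0$, and so $\ip{\Delta a,b}=0$.
Apply this to the vectors $a=u+e/(n+1)$ and $b(z)$ from step (c) of stage
$n$. The formula for $b(z)$ is linear in $z$, so $\ip{\Delta a,b(z)}=0$ for
all $z\in E_n$. If also $\ip{z,u}=0$, then $b(z)=z$, whence
\[ |\ip{\Delta u,z}|=\frac{|\ip{\Delta e,z}|}{n+1}
   \leq\frac{\norm{\Delta}\,|z|}{n+1}. \]
Letting $n\to\infty$, we find that $\Delta u$ is orthogonal to
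$W\cap u^\perp$. Hence $\Delta u\in\bbR u$. The same conclusion holds for
the derivations $g^{-1}\Delta g$, $g\in\G$. By (2), every order unit of $V$
is an eigenvector of $\Delta$. A sum of two order units is an order unit,
so the eigenvalues all agree. As the order units span a dense subspace,
$\Delta$ is a scalar.
\end{proof}

Thus homogeneity and self-duality place no restriction on the finite
dimensional retracts of a cone. By a \textit{proper} cone in $\bbR^d$, we
mean a closed convex cone which has interior and contains no line.

\begin{corollary}\label{retract}
Let $\bbR^d$ be ordered by a proper cone $K$. There are a separable,
homogeneous, self-dual, complete order unit space $V$ and positive linear
maps $i:\bbR^d\to V$ and $\pi:V\to\bbR^d$ with $\pi i=I$.
\end{corollary}

\begin{proof}
Let $K^*$ be the dual cone. Choose linear functionals $\phi$ and $\psi$
with $\phi(x)\geq|x|$ on $K$ and $\psi(f)\geq|f|$ on $K^*$. Define maps
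into $E=\bbR^{d+2}$ by
\[ i(x)=(x,\phi(x),0),\qquad j(f)=(f,0,\psi(f)). \]
Then $\ip{i(x),j(f)}=\ip{x,f}$, and $i(K)\cup j(K^*)$ is acute. Let $E_+$ be
a self-dual cone containing this set, and let $u$ be a normalized interior
point. We have $j^*i=I$ and $j^*(E_+)\subseteq K^{**}=K$. Now apply
Theorem~\ref{homogeneous} and take $\pi=j^*P_E|_V$.
\end{proof}

If we give up separability, we can have transitivity on all the units of
$H$, and not just those in $V$.

\begin{theorem}\label{allunits}
There is an extension $(H,u)$ of $(E,u)$ whose orthogonal automorphisms
carry $u$ to every unit of $H$.
\end{theorem}

\begin{proof}
Suppose $(K,u)$ is a pointed space and $\F$ is a set of partial
automorphisms of $K$. Well-order the units of $K$ and the elements of $\F$.
Apply Proposition~\ref{move} to $u$ and each unit, and
Proposition~\ref{extend} to each element of $\F$, taking limits at limit
ordinals. We obtain an extension $K'$ in which every unit of $K$ is the
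image of $u$ under a partial automorphism, and in which every element of
$\F$ has an extension whose domain and range contain $K$.

Starting from $E$, repeat this to build a chain
$(K_\alpha)_{\alpha<\omega_1}$. At each successor stage, let $\F$ consist
of the current extensions of all the partial automorphisms introduced so
far. At a limit stage, take the limit of the spaces. An increasing chain
of partial automorphisms then extends by continuity to the closure of the
union of its domains, and the result is a partial automorphism by
Lemma~\ref{sub}.

Every sequence in $H:=\bigcup_{\alpha<\omega_1}K_\alpha$ lies in some
$K_\alpha$. So $H$ is already complete, and it is the limit of the chain.
Each partial automorphism introduced in the construction becomes an
orthogonal automorphism of $H$. Every unit of $H$ lies in some $K_\alpha$,
so it is the image of $u$ under one of these.
\end{proof}

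\section{Failure of the Koecher--Vinberg Theorem}\label{S:Jordan}

We now choose $E$ so that no extension of it can come from a Jordan
algebra. The cones over regular polygons with an odd number of sides are
standard examples of self-dual cones~\cite{BF}. We use the pentagon.

\begin{example}\label{pentagon}
Let $E=\bbR^3$, $u=(0,0,1)$, and $r=(\cos(\pi/5))^{-1/2}$. Let $E_+$ be
generated by
\[ a_k=\bigl(r\cos(2\pi k/5),\,r\sin(2\pi k/5),\,1\bigr),
   \qquad k\in\bbZ/5\bbZ. \]
Then $\ip{a_j,a_k}\geq0$, with equality exactly when $j-k=\pm2$. So $a_k$ is
the inward normal to the facet spanned by $a_{k+2}$ and $a_{k+3}$, and
$E_+$ is self-dual. The vector $u$ is an interior point.

A linear automorphism of $E_+$ permutes the five extreme rays. Any three of
the $a_k$ are linearly independent, so an automorphism which fixes each ray
is a scalar. Hence $E_+$ has only finitely many automorphisms up to
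positive scalars. In particular, it is not homogeneous.
\end{example}

For a face $F$ of a self-dual cone $H_+$, let $F'$ be the set of elements
of $H_+$ orthogonal to $F$. Write $P_F$ and $P_{F'}$ for the projections
onto the closed spans of these sets. Following Connes~\cite{Connes}, $H_+$
is \textit{facially homogeneous} if $P_F-P_{F'}$ is a derivation for every
face $F$.

\begin{proposition}\label{notfacial}
No extension of the space in Example~\ref{pentagon} has a facially
homogeneous cone.
\end{proposition}

\begin{proof}
In an extension $H$, let $F$ be the face consisting of those $z$ with
$0\leq z\leq\lambda a_0$ for some $\lambda>0$. Then $a_2,a_3\in F'$. The
operator $\Delta=P_F-P_{F'}$ fixes $a_0$ and changes the signs of $a_2$ and
$a_3$. These three vectors span $E$, and $E_+=E\cap H_+$. If $\Delta$ were a
derivation, the operators $e^{t\Delta}|_E$, $t\in\bbR$, would be pairwise
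nonproportional automorphisms of $E_+$, which is impossible.
\end{proof}

We need a few standard facts about a unital JB-algebra $(M,\circ)$, ordered
by its squares; see~\cite[Chapter~3]{HOS}. It is a complete order unit
space. The closed subalgebra generated by $1$ and an element $a$ is the
algebra of continuous real functions on the spectrum of $a$. For every
$c\in M$, the operator
\[ U_cb=2c\circ(c\circ b)-c^2\circ b \]
is positive. If $c$ is an order unit, then $U_{c^{1/2}}$ is an order
automorphism sending $1$ to $c$. Thus $M$ is homogeneous.

The following form of Kadison's inequality is known~\cite{RY}. We include
a short proof.

\begin{lemma}\label{Kadison}
If $M$ is a unital JB-algebra and $P:M\to M$ is a positive linear map with
$P1=1$, then $P(a^2)\geq(Pa)^2$ for all $a\in M$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose a continuous partition of unity $f_1,\dots,f_n$ on
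the spectrum of $a$, and scalars $\lambda_i$ such that
$|t-\lambda_i|<\eps$ whenever $f_i(t)\neq0$. Put $b_i=P(f_i(a))$ and
$m=\sum\lambda_ib_i$. Then $b_i\geq0$ and $\sum b_i=1$, so
\[ 0\leq\sum_iU_{\lambda_i1-m}b_i
   =\sum_i\bigl(\lambda_i^2b_i-2\lambda_i\,m\circ b_i+U_mb_i\bigr)
   =\sum_i\lambda_i^2b_i-m^2. \]
As $\eps\to0$, we have $m\to Pa$ and $\sum\lambda_i^2b_i\to P(a^2)$.
\end{proof}

The next proof uses the familiar argument that the range of a faithful
positive unital projection is a Jordan subalgebra; compare Effros and
St{\o}rmer~\cite{ES}.

\begin{proposition}\label{notJB}
Let $(H,u)$ be an extension of the space in Example~\ref{pentagon}. No
linear subspace $V$ with $E\subseteq V\subseteq H_u$, ordered by
$V\cap H_+$, is linearly order isomorphic to a unital JB-algebra.
\end{proposition}

\begin{proof}
Suppose otherwise. Since unital JB-algebras are homogeneous, we may
transport the product to $V$ in such a way that the order unit $u$ is the
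identity. By Lemma~\ref{sub}, $P=P_E|_V$ is positive, and $Pu=u$.

Let $a\in E$ and put $d=P(a^2)-a^2$. Lemma~\ref{Kadison} gives $d\geq0$.
Since $u\in E$, we have $\ip{d,u}=0$. Therefore
\[ |d|^2\leq\norm{d}_u\ip{d,u}=0, \]
and $a^2\in E$. By polarization, $E$ is a unital JB-subalgebra of $V$. By
the functional calculus, its cone of squares is $E\cap V_+=E_+$. So $E_+$ is
homogeneous, contrary to Example~\ref{pentagon}.
\end{proof}

We can now state the main results.

\begin{theorem}\label{main}
There is a separable complete order unit space which is homogeneous and
self-dual, but is not linearly order isomorphic to a unital JB-algebra.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{homogeneous} to Example~\ref{pentagon}, and use
Proposition~\ref{notJB}.
\end{proof}

A closed self-dual cone in an infinite dimensional Hilbert space usually
has empty interior, so there is more than one way to formulate
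transitivity for it. None of the following three implies facial
homogeneity.

\begin{theorem}\label{mainHilbert}
For each of the following properties, there is a self-dual cone $C$ in a
Hilbert space $H$ which has the property and is not facially homogeneous.
\begin{enumerate}
\item $H$ is separable, and the orbit of every nonzero vector of $C$ under
the automorphism group of $C$ is dense in $C$.
\item There is $u\in C$ such that $H_u$ is dense in $H$, and every order
unit of $H_u$ is the image of $u$ under an automorphism of $C$.
\item The automorphism group of $C$ is transitive on $C\setminus\{0\}$.
\end{enumerate}
In each case, positive multiples of orthogonal automorphisms suffice. In
case $(1)$, we may also arrange that all derivations are scalars.
\end{theorem}

\begin{proof}
For (1) and (2), apply Theorems~\ref{homogeneous} and~\ref{allunits},
respectively, to Example~\ref{pentagon}, and use
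Proposition~\ref{notfacial}.

For (3), let $K$ be the space just used for (1). Let $H$ be its Hilbert
space ultrapower along a free ultrafilter on the positive integers, and let
$C$ consist of the classes of bounded sequences in $K_+$. Then $C$ is
acute. By Moreau's decomposition, every $z\in K$ can be written as
$z^+-z^-$, with $z^+,z^-\in K_+$ orthogonal. If $(z_n)$ represents an
element of the dual cone of $C$, then pairing it with $(z_n^-)$ shows that
$|z_n^-|\to0$ along the ultrafilter. So $C$ is self-dual.

Two norm-one vectors of $C$ are represented by sequences $(x_n)$ and
$(y_n)$ of norm-one vectors of $K_+$. By Theorem~\ref{homogeneous}(3),
there are orthogonal automorphisms $g_n$ of $K$ with $|g_nx_n-y_n|<1/n$.
They induce an orthogonal automorphism of $H$ which carries the first
vector to the second. Finally, $E$ is a self-dual subspace of $H$, and this
is all that the proof of Proposition~\ref{notfacial} uses.
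\end{proof}

\begin{remarks}
(1) Roelands and Tiersma~\cite[Theorem~1.1]{RT} prove that a complete order
unit space is a JB-algebra if and only if the interior of its cone has an
order anti-automorphism which is homogeneous of degree $-1$. So the cone in
Theorem~\ref{main} has no such map. In finite dimensions, every homogeneous
self-dual cone has one.

\noindent
(2) The usual proof of the Koecher--Vinberg theorem~\cite{FK} chooses an
order unit fixed by the compact group of orthogonal automorphisms, and
builds the product from the symmetric derivations. Neither step is
available here. The orthogonal automorphisms are transitive on the
normalized order units, and the only derivations are scalars.

\noindent
(3) The space $V$ of Theorem~\ref{main} is complete in the order unit norm,
but not in the inner product norm. Indeed, if the two norms were
equivalent, the norm-one order units, which form a single $\G$-orbit, would
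all have the same positive distance from the boundary of $V_+$. So $V$ lies
outside the setting of~\cite{Chu}.
\end{remarks}

Our construction leaves one case undecided. The space $H_u$ in
Theorem~\ref{mainHilbert}(2) is homogeneous, and it is not a JB-algebra by
Proposition~\ref{notJB}. It is also monotone complete, because an order
bounded increasing net converges in $H$. However, we have not shown that
$H_u\cap H_+$ is dense in $H_+$, so we do not know that $H_u$ is self-dual
in its own right.

\begin{question}
Suppose a monotone complete order unit space is homogeneous and self-dual,
and that the functionals $\ip{\cdot,y}$, $y\geq0$, preserve suprema of
bounded increasing nets. Must it be a JBW-algebra?
\end{question}

\begin{thebibliography}{99}

\bibitem{BF} G.~P. Barker and J.~Foran, \emph{Self-dual cones in Euclidean
spaces}, Linear Algebra Appl. \textbf{13} (1976), 147--155.

\bibitem{BW} H.~Barnum and A.~Wilce, \emph{Local tomography and the Jordan
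structure of quantum theory}, arXiv:1202.4513.

\bibitem{BI} J.~Bellissard and B.~Iochum, \emph{Homogeneous self dual cones
versus Jordan algebras. The theory revisited}, Ann. Inst. Fourier
(Grenoble) \textbf{28} (1978), no.~1, 27--67.

\bibitem{BIL} J.~Bellissard, B.~Iochum, and R.~Lima, \emph{Homogeneous and
facially homogeneous self-dual cones}, Linear Algebra Appl. \textbf{19}
(1978), 1--16.

\bibitem{Chu} C.-H. Chu, \emph{Infinite dimensional Jordan algebras and
symmetric cones}, J. Algebra \textbf{491} (2017), 357--371.

\bibitem{Connes} A.~Connes, \emph{Caract\'erisation des espaces vectoriels
ordonn\'es sous-jacents aux alg\`ebres de von Neumann}, Ann. Inst. Fourier
(Grenoble) \textbf{24} (1974), no.~4, 121--155.

\bibitem{ES} E.~G. Effros and E.~St{\o}rmer, \emph{Positive projections and
Jordan structure in operator algebras}, Math. Scand. \textbf{45} (1979),
127--138.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric
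cones}, Oxford University Press, New York, 1994.

\bibitem{HOS} H.~Hanche-Olsen and E.~St{\o}rmer, \emph{Jordan operator
algebras}, Pitman, Boston, 1984.

\bibitem{Iochum} B.~Iochum, \emph{C\^ones autopolaires et alg\`ebres de
Jordan}, Lecture Notes in Mathematics, vol.~1049, Springer, Berlin, 1984.

\bibitem{Koecher} M.~Koecher, \emph{Positivit\"atsbereiche im $R^n$}, Amer.
J. Math. \textbf{79} (1957), 575--596.

\bibitem{KS} W.~Kubi\'s and S.~Solecki, \emph{A proof of uniqueness of the
Gurari\u{\i} space}, Israel J. Math. \textbf{195} (2013), 449--456.

\bibitem{LRW} B.~Lemmens, M.~Roelands, and M.~Wortel, \emph{Infinite
dimensional symmetric cones and gauge-reversing maps}, arXiv:2504.12487.

\bibitem{Lusky} W.~Lusky, \emph{A note on rotations in separable Banach
spaces}, Studia Math. \textbf{65} (1979), 239--242.

\bibitem{RY} A.~G. Robertson and M.~A. Youngson, \emph{Positive projections
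with contractive complement on Jordan algebras}, J. London Math. Soc. (2)
\textbf{25} (1982), 365--374.

\bibitem{RT} M.~Roelands and S.~Tiersma, \emph{An order-theoretic
characterization of JB-algebras}, arXiv:2507.09526.

\bibitem{SNF} B.~Sz.-Nagy and C.~Foia\c{s}, \emph{Harmonic analysis of
operators on Hilbert space}, North-Holland, Amsterdam, 1970.

\bibitem{Vinberg} E.~B. Vinberg, \emph{Homogeneous cones}, Soviet Math.
Dokl. \textbf{1} (1960), 787--790.

\bibitem{Wetering} J.~van de Wetering, \emph{Sequential product spaces are
Jordan algebras}, J. Math. Phys. \textbf{60} (2019), 062201.

\end{thebibliography}

\end{document}
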